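\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bal}{\operatorname{bal}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\tH}{\tau_{\mathrm{Ham}}}
\newcommand{\tF}{\tau_{\mathrm{fac}}}

\title{Sharp thresholds for the robust Hamiltonicity of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirac graph is a graph on $n$ vertices in which all degrees are at least $n/2$. Krivelevich, Lee and Sudakov showed that such a graph a.a.s.\ stays Hamiltonian when each edge is kept with probability $C\log n/n$, and that Maker can build a Hamilton cycle in it against bias $cn/\log n$. We prove the sharp form of both theorems for every Dirac graph. First, the random subgraph is a.a.s.\ Hamiltonian if and only if it a.a.s.\ has minimum degree at least two; in particular, $p=2(\log n+\log\log n+\omega(1))/n$ always suffices. The random subgraph process a.a.s.\ becomes Hamiltonian exactly when it acquires a $2$-factor, and if the minimum degree of the host is $n/2+\omega(1)$, exactly when it reaches minimum degree two. This degree condition is optimal. Second, the critical bias of the Hamiltonicity game is $(1+o(1))/p_0$, where $p_0$ is the sharp threshold for the random subgraph.
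\end{abstract}

\section{Introduction}

A cycle that visits all the vertices of a graph is called a \emph{Hamilton cycle}, and graphs that have one are called \emph{Hamiltonian}. Dirac \cite{Dirac} proved that having $n\ge3$ vertices and minimum degree at least $n/2$ is enough for this. Such \emph{Dirac graphs} are Hamiltonian with much room to spare, and the survey \cite{Sudakov} describes several ways of making this precise. Two of them were introduced by Krivelevich, Lee and Sudakov \cite{KLS}. One asks how many edges can be deleted at random without destroying Hamiltonicity. The other asks how strong an opponent can be beaten in a game whose aim is to build a Hamilton cycle. Both questions were answered in \cite{KLS} up to a constant factor.

Here we give sharp answers for each individual Dirac graph $G$. They are expressed through the function
\[ \Phi(p)=\sum_{v\in V(G)}e^{-p\,d(v)} \]
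and the number $p_0=p_0(G)$ defined by $\Phi(p_0)=1$. Observe that
\begin{equation}\label{eq:p0}
\frac{\log n}{n}\le p_0\le\frac{\log n}{\delta(G)}\le\frac{2\log n}{n}.
\end{equation}

\subsection{Random subgraph}

Let $G_p$ be obtained by keeping the edges of $G$ independently with probability $p$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ with $n$. For $G=K_n$, P\'osa \cite{Posa} found the order of the Hamiltonicity threshold, and Koml\'os and Szemer\'edi \cite{KoSz} and Bollob\'as \cite{Bollobas} located it at $(\log n+\log\log n)/n$, where the vertices of degree less than two disappear. The main theorem of \cite{KLS} says that, for some large constant $C$ and every Dirac graph $G$, the graph $G_p$ is a.a.s.\ Hamiltonian when $p\ge C\log n/n$. Johansson \cite{Johansson} determined the exact threshold under the stronger hypothesis $\delta(G)\ge(\frac12+\eps)n$, with $\eps>0$ fixed. Our first theorem needs only Dirac's condition.

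\begin{thm}\label{thm:random}
For a Dirac graph $G$ on $n$ vertices and $p=p(n)\in[0,1]$, the following are equivalent:
\begin{enumerate}[(i)]
\item $G_p$ is a.a.s.\ Hamiltonian;
\item $G_p$ a.a.s.\ has minimum degree at least two;
\item $\Phi(p)=o(1/\log n)$.
\end{enumerate}
In particular, $G_p$ is a.a.s.\ Hamiltonian if $p\ge(\log n+\log\log n+\omega(1))/\delta(G)$.
\end{thm}

So the theorem of \cite{KLS} holds for every $C>2$, and $(n/2)$-regular graphs show that it fails for $C=2$. Together with Lemma~\ref{lem:mindeg} below, the theorem also shows that $p_0$ is a sharp threshold for Hamiltonicity.

One can look more closely by revealing the edges of $G$ one at a time in a uniformly random order. Let $\tau_2\le\tF\le\tH$ be the first moments at which the revealed graph has minimum degree at least two, a $2$-factor, and a Hamilton cycle, respectively. For $K_n$ we have $\tH=\tau_2$ a.a.s., by theorems of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bollobas}. Johansson \cite{Johansson} proved the same for $\delta(G)\ge(\frac12+\eps)n$ and raised the question of what happens for Dirac graphs. Under his hypothesis, Alon and Krivelevich \cite{AK} extended the result to any fixed number of edge-disjoint Hamilton cycles. Recently Wang \cite{Wang} proved a bipartite analogue, again with a linear surplus in the degrees, and Chen, Chen, Im and Wang \cite{CCIW} treated pseudorandom hosts. We determine the hitting time in all Dirac graphs.

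\begin{thm}\label{thm:hitting}
For every Dirac graph $G$ on $n$ vertices, a.a.s.\ $\tH=\tF$. If every set of $\lfloor n/2\rfloor$ vertices spans $\omega(n)$ edges, and in particular if $\delta(G)\ge n/2+\omega(1)$, then a.a.s.\ $\tH=\tau_2$.
\end{thm}

The surplus $\omega(1)$ cannot be replaced by any constant; see Section~\ref{sec:remarks}.

\subsection{Hamiltonicity game}

In the $(1:b)$ \emph{Hamiltonicity game} on $G$, two players take turns claiming free edges of $G$. Maker claims one edge per turn and Breaker claims $b$. Maker wins if her edges eventually contain a Hamilton cycle, and otherwise Breaker wins. The largest $b$ for which Maker can force a win is the \emph{critical bias}.

On $K_n$, Chv\'atal and Erd\H{o}s \cite{CE} showed that Breaker can isolate a vertex when $b\ge(1+\eps)n/\log n$. Krivelevich \cite{Kriv}, building on work of Gebauer and Szab\'o \cite{GS}, proved that the critical bias is $(1+o(1))n/\log n$. This is the reciprocal of the threshold probability, in agreement with the so-called probabilistic intuition. Ferber, Glebov, Krivelevich and Naor \cite{FGKN} proved a corresponding result for random boards. For Dirac graphs, it is shown in \cite{KLS} that the critical bias is at least $cn/\log n$ for a small constant $c>0$. We show that the intuition is asymptotically exact on all of them.

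\begin{thm}\label{thm:game}
For every $\eps>0$ and all sufficiently large $n$, the $(1:b)$ Hamiltonicity game on any Dirac graph $G$ with $n$ vertices is won by Maker if $b\le(1-\eps)/p_0(G)$, and by Breaker if $b\ge(1+\eps)/p_0(G)$.
\end{thm}

By \eqref{eq:p0}, every $c<\frac12$ works in the theorem of \cite{KLS}. Regular graphs of degree $n/2$ show that no $c>\frac12$ does.

\bigskip
\noindent\textbf{Notation.} All graphs are on a common set $V$ of $n$ vertices and are identified with their edge sets. We write $V(F)$ for the set of vertices covered by the edges of $F$. The set $N_H(X)$ consists of all vertices with an $H$-neighbor in $X$, and may meet $X$. The number of edges inside $X$ is $e(X)$, and $e(X,Y)$ counts adjacent ordered pairs in $X\times Y$. Symbols without subscripts refer to $G$. A \emph{half-set} has $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ vertices. A \emph{linear forest} is a vertex-disjoint union of paths, and its vertices of degree two are \emph{interior}. Logarithms are natural, $n$ is large, and inessential rounding is ignored.

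Formally, we work with a sequence of Dirac graphs. It is enough to prove each theorem along a subsequence of any given subsequence. We may therefore assume that each case distinction has the same outcome for all $n$, and that a given nonnegative parameter is either bounded or tends to infinity.

\section{Dirac graphs}

We start from the following classification.

\begin{lem}[{\cite[Lemma 2.1]{KLS}}]\label{lem:dirac}
Fix $0<\alpha\le\frac1{320}$ and $32\alpha\le\gamma\le\frac1{10}$. Every sufficiently large Dirac graph $G$ satisfies one of the following. In (ii) and (iii), $V=A\cup B$ is some partition with $\frac n2\le|A|\le(\frac12+16\alpha)n$.
\begin{enumerate}[(i)]
\item Any two half-sets $X,Y$, disjoint or not, have $e(X,Y)\ge\alpha n^2$.
\item $e(A,B)\le6\alpha n^2$, and $G[A]$ and $G[B]$ have minimum degree at least $n/5$.
\item $e(A,B)\ge(\frac14-14\alpha)n^2$, and each vertex has at least $\gamma n/2$ neighbors in the other part. Unless $|A|=\lceil n/2\rceil$, all degrees in $G[A]$ are at most $\gamma n$.
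\end{enumerate}
\end{lem}

Constants $\gamma\le\frac1{64}$, $\rho>0$ and an integer $D\ge6$ will be specified at the start of Sections~\ref{sec:random} and~\ref{sec:game}. We put $\xi=\rho^2/(2^{D+1}eD^2)$, and take $\alpha$ sufficiently small in terms of all of these.

We are in the \emph{first case} if (i) holds. Otherwise we are in the \emph{second} or \emph{third case}, with a fixed partition as in (ii) or (iii), and we put $k=|A|-|B|\le32\alpha n$. Let $K$ be the complete graph in the first case, the union of the cliques on $A$ and $B$ in the second, and the complete bipartite graph between $A$ and $B$ in the third. The edges of $G^*=G\cap K$ are \emph{main} and the other edges of $G$ are \emph{stray}. Degrees in $G^*$ are denoted by $d^*(v)$; they are always at least $\gamma n/2$. Let $M=|K\setminus G|$. In the third case we also define
\[ m=\min\{e(A),e(B)\},\qquad s=k+\frac mn\le n,\qquad \bal(F)=e_F(A)-e_F(B). \]
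Part (b) of the next lemma and the first inequality of (c) also appear in \cite[Section 4]{KLS}.

\begin{lem}\label{lem:facts}
\begin{enumerate}[(a)]
\item In the second and third cases, $M\le14\alpha n^2$ and $(\log n)/p_0\le(\frac12+3\alpha)n$.
\item In the second case, each vertex is avoided by at least $n/3$ stray edges.
\item In the third case, $e(A)\ge kn/8$ and $M\le2sn$. If $k\ge2$, all degrees in $G[A]$ are at most $\gamma n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In the second case $|K|\le(n^2+k^2)/4\le(\frac14+\alpha)n^2$ and $|G^*|\ge(\frac14-6\alpha)n^2$. In the third, $|K|\le n^2/4$. This gives the bound on $M$. Next, take half-sets with $e(X,Y)<\alpha n^2$. The average degree $\bar d$ of the vertices of $X$ is at most $n-|Y|+\alpha n^2/|X|=(\frac12+2\alpha+o(1))n$. By convexity $1=\Phi(p_0)\ge|X|e^{-p_0\bar d}$, so $p_0\bar d\ge(1-o(1))\log n$.

(b) Fix $v$. If $k=0$, every other vertex in the part of $v$ lies in a stray edge. If $k>0$, every vertex of $B\setminus\{v\}$ lies in two stray edges, and one of them avoids $v$.

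(c) Summing degrees over $A$ gives $2e(A)+|A||B|-M\ge|A|n/2$, so $2e(A)\ge M+kn/4$. In the same way $2e(B)\ge M-kn/4$. Hence $M\le2m+kn/4\le2sn$. Finally, $k\ge2$ means that $|A|\ne\lceil n/2\rceil$.
\end{proof}

In the third case, counting degrees shows that every $2$-factor $\Psi$ has $\bal(\Psi)=k$. To achieve this balance we will set some stray edges aside. When $s\to\infty$, a \emph{standard reserve} is a matching $R$ consisting of $2k$ edges inside $A$ if $k\ge\alpha s$, and of $\lceil2\alpha s\rceil$ edges inside each of $A$ and $B$ if $k<\alpha s$. In the latter situation $m\ge sn/2$. Clearly $|R|\le64\alpha n$ and $|R|=O(s)$. Moreover:
\begin{equation}\label{eq:reserve}
\parbox{0.85\textwidth}{Given any $o(s)$ forbidden edges and any integer $r=k+o(s)$, some $R'\subseteq R$ without forbidden edges has $\bal(R')=r$.}
\end{equation}

\section{Rotation and extension}

In this section we reduce both problems to the construction of a graph with $O(n)$ edges, called a frame. It consists of a linear forest $F$, whose interior hides all troublesome vertices, and a graph $H$ that provides expansion for the other vertices. We complete $F$ to a Hamilton cycle using arbitrary pairs from $K$, and then use P\'osa's rotations \cite{Posa} to replace these pairs, one by one, with edges that we really have. As in \cite[Section 3.2]{KLS}, prescribed edges are protected by never using their vertices as pivots.

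\subsection{Frames}

\begin{defn}
A linear forest $F$ is \emph{admissible} in the first case if $|V(F)|\le n/\log n$; in the second case if the number of its paths with one end in $A$ and the other in $B$ is even and positive; and in the third case if $\bal(F)=k$. An \emph{$F$-cycle} is a Hamilton cycle $C$ with $F\subseteq C\subseteq F\cup K$. It need not be a subgraph of $G$.
\end{defn}

\begin{lem}\label{lem:Fcycle}
If $F$ is admissible, then an $F$-cycle exists.
\end{lem}

\begin{proof}
The first case is trivial. In the other cases regard uncovered vertices as paths, and classify paths by the parts containing their ends. In the second case, append all $AA$-paths and $BB$-paths to the appropriate ends of one $AB$-path. An even number of $AB$-paths remain, and we join them cyclically, alternately inside $A$ and inside $B$.

In the third case the number of ends in $A$, with multiplicity, is $2|A|-2e_F(A)-e_F(A,B)$, which equals the corresponding number for $B$. So the $AA$-paths and $BB$-paths can be paired up into $AB$-paths. We then join all the $AB$-paths cyclically by edges of $K$.
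\end{proof}

\begin{defn}
A \emph{frame} is a pair $(F,H)$, where $F\subseteq G$ is an admissible linear forest, $H\subseteq G^*$ has at most $Dn$ edges, and
\[ |N_H(X)\setminus V(F)|\ge4|X| \]
for every set $X$ of at most $\xi n$ vertices that contains no interior vertex of $F$. An \emph{extension} of $F$ is a graph $Q$ with $F\subseteq Q\subseteq G\cap C$ for some $F$-cycle $C$.
\end{defn}

By Lemma~\ref{lem:Fcycle}, $F$ is an extension of itself. An extension with $n$ edges is a Hamilton cycle of $G$. In both applications the graph $H$ will come from the following lemma.

\begin{lem}\label{lem:picks}
Suppose that each vertex of a fixed set $U\subseteq V$ makes $D$ random picks from $V$. The picks are made one at a time, in an order that may depend on earlier outcomes, and given the past each pick is uniform on a set of at least $\rho n$ vertices. Then a.a.s.\ every $X\subseteq U$ with $|X|\le\xi n$ picks at least $(D-2)|X|$ distinct vertices.
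\end{lem}

\begin{proof}
If a set of size $x$ fails, then some $2x$ of its $Dx$ picks repeat one of its earlier picks. Each pick does so with conditional probability at most $Dx/(\rho n)$. The failure probability is therefore at most
\[ \sum_{1\le x\le\xi n}\binom nx2^{Dx}\Big(\frac{Dx}{\rho n}\Big)^{2x}\le\sum_{1\le x\le\xi n}\Big(\frac{x}{2\xi n}\Big)^x=o(1).\qedhere \]
\end{proof}

Given a frame, call a Hamilton path $P$ \emph{proper} if $F\subseteq P\subseteq F\cup K$ and its ends are adjacent in $K$.

\begin{lem}\label{lem:posa}
Let $(F,H)$ be a frame and $P$ a proper path. For at least $\xi^2n^2$ ordered pairs $(x,y)$ there is a proper path $P_{xy}\subseteq P\cup H$ from $x$ to $y$.
\end{lem}

\begin{proof}
Let $P'$ be a proper path from $x$ to $y$, let $xu\in H$ with $u\notin V(F)$, and let $w$ precede $u$ on $P'$. The \emph{rotation} $P'-wu+xu$ is a Hamilton path from $w$ to $y$ that contains $F$. It is proper, since in all three cases $wu,ux,xy\in K$ and $w\ne y$ imply $wy\in K$.

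Fix the last vertex $y$ of $P$, and let $X$ be the set of first vertices of all paths obtained from $P$ by zero or more rotations. No vertex of $X$ is interior to $F$. We claim that $N_H(X)\setminus V(F)\subseteq X\cup N_P(X)$. Suppose that $u$ violates this, with $xu\in H$ and $x$ the first vertex of a rotated path $P'$. Every edge deleted in a rotation has an end in $X$, so no edge of $P$ at $u$ was deleted on the way to $P'$. As $u\notin X$, it has the same degree in $P$ and $P'$, and hence the same neighbors. But its predecessor on $P'$ belongs to $X$, a contradiction.

Thus $|N_H(X)\setminus V(F)|\le3|X|$, which forces $|X|>\xi n$. Now for each $x\in X$ take a rotated path starting at $x$, and repeat the argument with $x$ as the fixed end.
\end{proof}

\subsection{Boosters}

In the first case it may happen that none of these pairs $xy$ is an edge of $G$. For graphs with $\delta(G)\ge(\frac12+\eps)n$ one can close the path with two new edges instead, using the booster pairs of Montgomery \cite{Montgomery}; see \cite{AK}. We use up to four.

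\begin{defn}
An \emph{$L$-chain} is a sequence $(w_0,u_1,w_1,\dots,u_{L-1},w_{L-1},u_L)$ of distinct vertices whose $L$ \emph{links} $w_{i-1}u_i$ are edges of $G$. The $L-1$ pairs $u_iw_i$ are its \emph{joints}. The chain \emph{closes} a Hamilton path $P$ from $w_0$ to $u_L$ if its joints belong to $P$, and deleting them and adding the links turns $P$ into a Hamilton cycle.
\end{defn}

The key step of the next proof is to reach one endpoint by two routes that traverse a long interval in opposite directions. This idea is taken from \cite[Section 3.1]{KLS}.

\begin{lem}\label{lem:closing}
Let $\eta=\alpha/30$. In the first case, for every Hamilton path $P$ of $K$ there is $L\in\{2,3,4\}$ such that at least $\frac12\eta^3n^{L-1}$ $L$-chains close $P$.
\end{lem}

\begin{proof}
Name the vertices so that $P=(1,\dots,n)$, and let $X=N(1)$ and $Y=N(n)$. We write $Y\pm1$ for the shifts of $Y$, and similarly for $X$. For a Hamilton path $P'$ from some vertex $z$ to $n$, let $Y(P')$ be the set of successors on $P'$ of the vertices of $Y$. A vertex $u\in N(z)\cap Y(P')$ with predecessor $w$ gives the Hamilton cycle $P'-uw+zu+wn$. Call $P'$ \emph{rich} if there are at least $\eta n$ such vertices $u$, and \emph{poor} otherwise. Both $N(z)$ and $Y(P')$ have at least $n/2$ elements, so a poor path satisfies
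\begin{equation}\label{eq:poor}
\big|N(z)\,\triangle\,(V\setminus Y(P'))\big|\le2\eta n.
\end{equation}
For $i\in X$, and for $j\in N(i-1)$ with $j>i$, consider the paths
\[ P_i=(i-1,\dots,1,\ i,\dots,n),\qquad P_{i,j}=(j-1,\dots,i,\ 1,\dots,i-1,\ j,\dots,n). \]
Suppose that $P$ is rich, or $\eta n$ paths $P_i$ are rich, or $\eta^2n^2$ paths $P_{i,j}$ are rich. With $L=2,3,4$ respectively, we obtain $(\eta n)^{L-1}$ sequences of the form
\[ (1,u,w,n),\qquad(1,i,i-1,u,w,n),\qquad(1,i,i-1,j,j-1,u,w,n). \]
All but $O(n^{L-2})$ of them have distinct entries, and those are chains closing $P$. So we may assume that none of these three alternatives holds.

Let $X_1$ consist of the $10\eta n$ largest elements of $X$, and $X_2$ of the next $10\eta n$. Suppose that $i\in X_2$ and $P_i$ is poor. The sets $Y(P_i)$ and $Y(P)$ agree above $i$. Applying \eqref{eq:poor} to both paths, we see that $i-1$ is adjacent to all but $4\eta n$ vertices of $X_1$. Hence at least $9\eta n\cdot5\eta n$ pairs $(i,j)\in X_2\times X_1$ have $j\in N(i-1)$ and $P_j$ poor. Fix one for which $P_{i,j}$ is poor as well.

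Both $P_j$ and $P_{i,j}$ start at $j-1$. On the interval $I=[2,i-2]$, the set $Y(P_j)$ agrees with $Y-1$, while $Y(P_{i,j})$ agrees with $Y+1$. By \eqref{eq:poor}, the sets $Y-1$ and $Y+1$ differ in at most $4\eta n$ elements of $I$. Outside $I$ there are at most $20\eta n+1$ elements of $X$. By \eqref{eq:poor} for $P$, the set $Y+1$ contains all but $22\eta n+O(1)$ vertices outside $I$, and then so does $Y-1$. It follows that $Y'=(Y+1)\cap(Y-1)$ has at least $n/2-27\eta n$ elements. Lemma~\ref{lem:dirac}(i) now gives
\[ e(X-1,Y')\ge\alpha n^2-27\eta n^2=3\eta n^2. \]
For adjacent $w\in X-1$ and $u\in Y'$, take the sequence $(1,w+1,w,u,u-1,n)$ if $u>w$, and $(1,w+1,w,u,u+1,n)$ if $u<w$. All but $O(n)$ of these have distinct entries. They close $P$ into the respective cycles
\[ (1,\dots,w,\ u,\dots,n,\ u-1,\dots,w+1)\quad\text{and}\quad(1,\dots,u,\ w,\dots,u+1,\ n,\dots,w+1).\qedhere \]
\end{proof}

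\begin{lem}\label{lem:boost}
There are constants $c>0$ and $\Delta\ge1$ with the following property. For every frame $(F,H)$ and every extension $Q$ with $|Q|<n$, there are $L\le4$, a graph $J$ of maximum degree at most $\Delta$, and a family $\mathcal B$ of at least $cn^{L+1}$ $L$-chains with joints in $J$, such that:
\begin{enumerate}[(a)]
\item the union of $Q\cup H$ with the links of any chain in $\mathcal B$ contains an extension with more edges than $Q$;
\item for $1\le j\le L$, any $j$ given edges occur together as links in $O(n^{L-j})$ chains of $\mathcal B$.
\end{enumerate}
\end{lem}

\begin{proof}
Take an $F$-cycle containing $Q$ and delete an edge outside $Q$. This gives a proper path $P$, to which we apply Lemma~\ref{lem:posa}. Each $P_{xy}$ has at most $n-1-|Q|$ edges outside $Q\cup H$. So (a) holds for any chain that closes some $P_{xy}$ into an $F$-cycle: keep those edges of the cycle that are links or lie in $Q\cup H$.

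In the second and third cases, at least $\xi^2n^2-2M\ge\xi^2n^2/2$ of the pairs $(x,y)$ are edges of $G$. We take these as $1$-chains, with $J$ empty.

In the first case, Lemma~\ref{lem:closing} gives some $L$ and at least $\xi^2\eta^3n^{L+1}/6$ $L$-chains, each closing one of the paths $P_{xy}$. Let $U$ consist of $V(F)$ and the vertices of degree greater than $\Delta$ in $P\cup H$. Then $|U|\le(2(D+1)/\Delta+o(1))n$. A chain closing $P_{xy}$ is determined by its sequence of directed joints, which are edges of $P_{xy}$. So at most $n^2\cdot3\cdot4|U|(2n)^{L-2}$ of our chains have a joint meeting $U$, and for large $\Delta$ this is at most half of them. The remaining chains delete no edge of $F$, so they produce $F$-cycles. They form $\mathcal B$, and $J$ consists of the edges of $P\cup H$ that avoid $U$.

For (b), split a chain into the $L+1$ blocks $\{w_0\},\{u_1,w_1\},\dots,\{u_L\}$. Any $j$ links meet at least $j+1$ blocks. Once the positions and directions of the given links are chosen, each of these blocks can be completed in at most $\Delta$ ways, and each other block in at most $\Delta n$ ways.
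\end{proof}

\section{Random subgraphs of Dirac graphs}\label{sec:random}

Here we prove Theorems~\ref{thm:random} and~\ref{thm:hitting}. Set $\gamma=\frac1{64}$, $\rho=\frac1{400}$ and $D=1000$. Give the edges of $G$ independent uniform labels in $[0,1]$, and let $G_p$ consist of those with label at most $p$. The labels order the edges uniformly at random, so we may measure hitting times by $p$. Put $\hat p=3\log n/n$ and $\hat G=G_{\hat p}$, and note that $\Phi(\hat p)\le n^{-1/2}$. For $p\in[p_0,\hat p]$, $n/400\le d\le n$ and fixed $j\ge0$, we have
\begin{equation}\label{eq:bin}
\PP(\Bin(d,p)\le j)=\Theta(e^{-pd}\log^jn).
\end{equation}

We use two standard inequalities (see \cite[Section 2.2]{JLR}). Harris's inequality says that an increasing and a decreasing event in a product space are negatively correlated. Janson's inequality says that $G_p$ contains none of the sets $E_1,E_2,\ldots\subseteq G$ with probability at most $e^{-\mu^2/(2\Lambda)}$. Here $\mu=\sum_ip^{|E_i|}$, and $\Lambda=\sum p^{|E_i\cup E_j|}$ is taken over all ordered pairs with $E_i\cap E_j\neq\emptyset$, including $i=j$.

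The first lemma is routine; compare \cite[Theorem 2]{Johansson}.

\begin{lem}\label{lem:mindeg}
Let $p\in[p_0,\hat p]$. The probability that $\delta(G_p)\le1$ tends to $0$ if and only if $\Phi(p)\log n\to0$, and it tends to $1$ if $\Phi(p)\log n\to\infty$. In particular, a.a.s.\ $p_0<\tau_2\le\hat p$.
\end{lem}

\begin{proof}
Let $N$ count the vertices of degree at most one. By \eqref{eq:bin}, $\EE N=\Theta(\Phi(p)\log n)$. Conditioning on the absence of $uv$ makes the events for $u$ and $v$ independent, does not lower their joint probability, and raises each of their probabilities by a factor of at most $1/(1-p)$. Thus $\EE N^2\le\EE N+(1+o(1))(\EE N)^2$. Now use $(\EE N)^2/\EE N^2\le\PP(N>0)\le\EE N$.
\end{proof}

Next we show that a frame suffices, by a union bound over sparse subgraphs as in \cite[Section 4.1]{KLS}.

\begin{lem}\label{lem:finish}
A.a.s., for every frame $(F,H)$ with $F\cup H\subseteq\hat G$, the graph $F\cup H\cup G_{p_0}$ is Hamiltonian.
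\end{lem}

\begin{proof}
Fix a frame and an extension $Q$ with $|Q|<n$. From the family in Lemma~\ref{lem:boost} discard the $O(n^L)$ chains that have a link in $Q\cup H$. For the link sets of the remaining chains and $p=p_0$ we have $\mu=\Omega(n^{L+1}p_0^L)$ and
\[ \Lambda\le\mu\sum_{j=1}^LO\big((np_0)^{L-j}\big)=O\big(\mu(np_0)^{L-1}\big). \]
So $G_{p_0}$ contains none of these sets with probability $e^{-\Omega(n\log n)}$. This event is independent of the event $Q\cup H\subseteq\hat G$. A graph with $j$ edges equals $Q\cup H$ for at most $8^j$ triples $(F,H,Q)$. Hence the probability that both events occur for some triple is at most
\[ e^{-\Omega(n\log n)}\sum_{j\le(D+1)n}\binom{n^2}{j}(8\hat p)^j=e^{-\Omega(n\log n)+O(n\log\log n)}=o(1). \]
If there is no such triple, then by Lemma~\ref{lem:boost}(a) a largest extension of $F$ in $F\cup H\cup G_{p_0}$ has $n$ edges.
\end{proof}

To build a frame, we first expose the labels of the stray edges. Using only these labels we choose a \emph{reserve} $R$, which is a set of stray edges of $\hat G$ such that $Z=V(R)$ has at most $128\alpha n$ vertices. It will be specified in each case. If the specified reserve fails to exist, we take $R=\emptyset$.

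Fix an orientation of $G^*$ in which each vertex $v$ has out-degree at least $\lfloor d^*(v)/2\rfloor$. Every vertex then has at least $n/300$ out-neighbors outside $Z$. Call a vertex
\begin{itemize}
\item \emph{small} if in $G^*_{p_0}$ it has fewer than $D$ out-neighbors outside $Z$;
\item \emph{weak} if its degree in $G^*_{p_0}$ is less than $D$;
\item \emph{tiny} if its degree in $G_{p_0}$ is less than $D$.
\end{itemize}
Tiny vertices are weak, and weak vertices are small. Let $S$ be the set of small vertices and $S^+=S\cup N_{\hat G}(S)$. Put $\Phi^*(p)=\sum_ve^{-pd^*(v)}$.

\begin{lem}\label{lem:typical}
The following hold a.a.s.
\begin{enumerate}[(a)]
\item Each vertex has at most $300$ small vertices within distance two in $\hat G$.
\item $|S|\le n^{1-1/400}$ and $|Z\cap S^+|\le n^{-1/400}|Z|$.
\item No two tiny vertices are within distance two in $\hat G$. If $\Phi^*(p_0)=O(1)$, the same is true of weak vertices.
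\item Some $H\subseteq G^*_{p_0}$ with at most $Dn$ edges satisfies $|N_H(X)\setminus Z|\ge(D-2)|X|$ for all $X\subseteq V\setminus S$ with $|X|\le\xi n$.
\end{enumerate}
\end{lem}

\begin{proof}
Two given vertices $u,v$ are within distance two in $\hat G$ with probability at most $\hat p+n\hat p^2$. By \eqref{eq:bin}, ignoring the edge $uv$, they are both tiny with probability at most $n^{o(1)}e^{-p_0d(u)-p_0d(v)}$. By Harris's inequality, the expected number of close tiny pairs is at most $n^{-1+o(1)}\Phi(p_0)^2$. For weak pairs replace $\Phi$ by $\Phi^*$. This proves (c).

Now condition on the stray labels. We may assume that each vertex lies in at most $\log^2n$ stray edges of $\hat G$. The vertices are small independently, each with probability at most $n^{-1/300+o(1)}$. Fix $v$ and a constant $j$. If $j$ small vertices are within distance two of $v$, then they lie together with $v$ in a subtree of $\hat G$ with at most $2j$ edges. The expected number of subtrees of this size containing $v$ is $O((\log^2n+n\hat p)^{2j})=n^{o(1)}$. By Harris's inequality, the event therefore has probability at most $n^{-j/300+o(1)}$. Taking $j=301$ and a union bound gives (a). Taking $j=1$ and using Markov's inequality gives (b).

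Finally, condition on $S$ as well. Let each $v\notin S$ pick at random, without repetition, $D$ of its out-neighbors in $G^*_{p_0}$ outside $Z$, and let $H$ consist of the corresponding edges. Different vertices pick independently. By symmetry, the picks of $v$ are distributed as a uniform sample without repetition from its out-neighbors in $G^*$ outside $Z$. So (d) follows from Lemma~\ref{lem:picks}.
\end{proof}

\begin{lem}\label{lem:cover}
Assume the conclusions of Lemmas~\ref{lem:finish} and~\ref{lem:typical}, and let $p\in[p_0,\hat p]$. Let $T$ be the set of tiny vertices; if $\Phi^*(p_0)=O(1)$, we may instead let $T$ be the set of weak vertices. Suppose that two edges of $G_p$ are chosen at each vertex of $T$. Then the chosen edges extend to a linear forest $F_0\subseteq G_p$ such that:
\begin{enumerate}[(a)]
\item every edge of $F_0$ meets $S$, so that $V(F_0)\subseteq S^+$;
\item every stray edge of $F_0$ is a chosen edge or meets a weak vertex outside $T$;
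\item if $F_0\cup R'$ is an admissible linear forest for some $R'\subseteq R\cap G_p$, then $G_p$ is Hamiltonian.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:typical}(c), the chosen edges form disjoint paths of length two. Start with these as $F_0$, and process the vertices $v\in S\setminus T$ in turn. Raise the degree of $v$ to two by joining it to vertices outside $S\cup V(F_0)$. Use edges of $G_{p_0}$ for this, and only main edges if $v$ is not weak. In either situation $v$ has at least $D$ edges of the required kind.

At all times $F_0$ is a linear forest whose edges meet $S$. By Lemma~\ref{lem:typical}(a), each vertex therefore has at most $900$ neighbors in $S\cup V(F_0)$ in the graph $\hat G$. So the procedure succeeds, and (a) and (b) hold.

Let $F=F_0\cup R'$ be as in (c), and let $H$ be as in Lemma~\ref{lem:typical}(d). All small vertices are interior to $F$. Thus a set $X$ of at most $\xi n$ non-interior vertices satisfies $|N_H(X)\setminus V(F)|\ge(D-902)|X|\ge4|X|$. Hence $(F,H)$ is a frame contained in $G_p$, and Lemma~\ref{lem:finish} applies.
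\end{proof}

\subsection{First case}

\begin{prop}\label{prop:one}
In the first case, a.a.s.\ $\tH=\tau_2$.
\end{prop}

\begin{proof}
Take $R=\emptyset$. Apply Lemma~\ref{lem:cover} with $p=\tau_2$, choosing any two edges at each tiny vertex. The forest $F_0$ is admissible, since $|V(F_0)|\le3|S|\le n/\log n$.
\end{proof}

\subsection{Second case}

\begin{prop}\label{prop:two}
In the second case, a.a.s.\ $\tH=\tau_2$.
\end{prop}

\begin{proof}
The graph $G_{p_0}$ is distributed as the union of two independent copies of $G_q$ for some $q\ge p_0/2$. By Lemma~\ref{lem:facts}(b), a.a.s.\ the first copy has a stray edge $uv$, and the second has a stray edge avoiding $u$ and one avoiding $v$. These edges form a bipartite graph and have no common vertex, so two of them are disjoint. Hence a.a.s.\ $G_{p_0}$ has two disjoint stray edges, and we let $R$ be such a pair.

Build $F_0$ as in the first case. By Lemma~\ref{lem:typical}(b) it is vertex-disjoint from $R$. Adding one or both edges of $R$, according to parity, makes it admissible.
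\end{proof}

\subsection{Third case}

Call a vertex \emph{deficient} at time $p$ if its degree in $G^*_p$ is at most one. Such a vertex forces us to use a stray edge, which changes the balance. The point of the next lemma is that there can be many such vertices only if $s$ is much larger still, in which case the balance can be restored.

\begin{lem}\label{lem:deficient}
For $p\in[p_0,\hat p]$ we have $\Phi^*(p)=O(\Phi(p)+sn^{-1/150})$. If $s\le n^{1/200}$, then $\Phi^*(p_0)=O(1)$ and the following hold.
\begin{enumerate}[(a)]
\item For any $\omega\to\infty$, a.a.s.\ at most $\omega$ vertices are deficient at time $\tau_2$.
\item If $p\in[p_0,\hat p]$ and $\Phi(p)\log n\to0$, then a.a.s.\ no vertex is deficient at time $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Every term of $\Phi^*(p)$ is at most $n^{-1/128}$, which gives the estimate when $s>n/\log n$. Let $s\le n/\log n$. The vertices of the part spanning $m$ edges have average degree $n/2+O(s)$ in $G$, so $\Phi(p)=\Omega(ne^{-pn/2})$ by convexity. A vertex with at most $n/\log n$ non-neighbors in the other part contributes $O(e^{-pn/2})$ to $\Phi^*(p)$. By Lemma~\ref{lem:facts}(c), there are at most $2M(\log n)/n\le4s\log n$ other vertices. The estimate follows.

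If $s\le n^{1/200}$, the expected number of deficient vertices at time $p$ is thus $O(\Phi(p)\log n)+o(1)$, by \eqref{eq:bin}. This gives (b). For (a), assume that $\omega\le\log n$, and define $p$ by $\Phi(p)\log n=\sqrt\omega$. A.a.s.\ $p<\tau_2$ by Lemma~\ref{lem:mindeg}, and a.a.s.\ at most $\omega$ vertices are deficient already at time $p$.
\end{proof}

\begin{lem}\label{lem:matching}
Let $t\ge1$ and $\Gamma\subseteq G$. If $\Gamma$ retains $\Omega(tn)$ edges after the deletion of any $2t$ vertices, then $\Gamma_{p_0}$ a.a.s.\ has a matching of size $t$. In particular, if $k\ge2$, then $G_{p_0}[A]$ a.a.s.\ has a matching of size $2k$.
\end{lem}

\begin{proof}
Build a matching greedily, testing an edge of $\Gamma$ only if it is disjoint from the current matching. If we end with fewer than $t$ edges, then the first $\Omega(tn)$ tests had fewer than $t$ successes. This has probability $o(1)$, as the expected number of successes is $\Omega(t\log n)$. By Lemma~\ref{lem:facts}(c), deleting $4k$ vertices from $G[A]$ leaves at least $kn/8-4k\gamma n=kn/16$ edges when $k\ge2$.
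\end{proof}

\begin{prop}\label{prop:three}
In the third case, if $s\to\infty$, then a.a.s.\ $\tH=\tau_2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:matching}, $G_{p_0}$ a.a.s.\ contains a standard reserve $R$; when $k<\alpha s$, we use $m\ge sn/2$ here. We claim that Lemma~\ref{lem:cover} with $p=\tau_2$ a.a.s.\ yields a forest $F_0$ with $o(s)$ stray edges.

If $s>n^{1/200}$, let $T$ be the set of tiny vertices and choose the edges arbitrarily. Every stray edge of $F_0$ meets a weak vertex, and the expected number of weak vertices is $O(\Phi^*(p_0)\log^Dn)=o(s)$. If $s\le n^{1/200}$, let $T$ be the set of weak vertices, and choose two main edges wherever possible. Every stray edge of $F_0$ then meets a deficient vertex, and we apply Lemma~\ref{lem:deficient}(a) with $\omega=\sqrt s$.

By Lemma~\ref{lem:typical}(b), only $o(s)$ edges of $R$ meet $V(F_0)$. By \eqref{eq:reserve}, some set $R'$ of the other edges has $\bal(R')=k-\bal(F_0)$. Then $F_0\cup R'$ is admissible.
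\end{proof}

\begin{prop}\label{prop:four}
In the third case, if $s=O(1)$, then $G_p$ is a.a.s.\ Hamiltonian whenever $\Phi(p)\log n\to0$, and a.a.s.\ $\tH=\tF$.
\end{prop}

\begin{proof}
Call a part $X\in\{A,B\}$ \emph{dense} if $e(X)\ge n\log n$. For a dense part, put into $R$ a matching of size $\lfloor\frac14\log n\rfloor$ in $G_{p_0}[X]$, which a.a.s.\ exists by Lemma~\ref{lem:matching}. For a part that is not dense, $\hat G[X]$ a.a.s.\ has at most $\log^3n$ edges, and we put all of them into $R$. They a.a.s.\ form a forest. Indeed, the squares of the eigenvalues of $G[X]$ sum to $2e(X)$, so $G[X]$ has at most $(2e(X))^{j/2}$ closed walks of length $j\ge3$. The expected number of cycles in $\hat G[X]$ is thus at most $\sum_{j\ge3}(\hat p\sqrt{2n\log n})^j=o(1)$.

By Lemma~\ref{lem:typical}(b), a.a.s.\ $Z\cap S^+=\emptyset$, so $R$ is vertex-disjoint from every forest given by Lemma~\ref{lem:cover}. We use that lemma with $T$ the set of weak vertices.

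Suppose that $\Phi(p)\log n\to0$. Then $p\ge p_0$, and by monotonicity we may assume $p\le\hat p$. By Lemma~\ref{lem:deficient}(b) we can a.a.s.\ choose two main edges at each weak vertex, and then $\bal(F_0)=0$. Also, $R\cap G_{p_0}[A]$ a.a.s.\ contains a matching of size $k$. This is clear if $A$ is dense or $k=0$. Otherwise it follows from $e(A)\ge n/8$ if $k=1$, and from Lemma~\ref{lem:matching} if $k\ge2$. Adding this matching makes $F_0$ admissible, which proves the first assertion. In particular, a.a.s.\ $p_0<\tau_2\le\tF\le\hat p$.

Now let $p=\tF$, and let $\Psi$ be a $2$-factor of $G_p$. Choose the two edges of $\Psi$ at each deficient vertex, and two main edges at each other weak vertex. All stray edges of $F_0$ then belong to $\Psi$, and by Lemma~\ref{lem:deficient}(a) there are a.a.s.\ at most $\log\log n$ of them. Put
\[ r=k-\bal(F_0)=\bal(\Psi\setminus F_0), \]
and let $X=A$ if $r\ge0$ and $X=B$ otherwise. It suffices to find a linear forest $R'\subseteq R\cap G_p[X]$ with $|r|$ edges. If $X$ is dense, take it from the reserved matching. If not, take $|r|$ edges of $\Psi\setminus F_0$ inside $X$, which exist by the displayed identity. They lie in the forest $\hat G[X]\subseteq R$, and at most two of them meet any vertex.
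\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:random} and~\ref{thm:hitting}]
Propositions~\ref{prop:one}, \ref{prop:two}, \ref{prop:three} and~\ref{prop:four} cover all cases, and each gives $\tH=\tF$ a.a.s. The first three give $\tH=\tau_2$. In the setting of the last one, some set of $\lfloor n/2\rfloor$ vertices spans at most $m+kn=O(n)$ edges. If $\delta(G)\ge n/2+t$, then every set of this size induces a graph of minimum degree at least $t-1$. This proves Theorem~\ref{thm:hitting}.

In Theorem~\ref{thm:random}, (i) trivially implies (ii), and (ii) is equivalent to (iii) by Lemma~\ref{lem:mindeg} and monotonicity. In the settings of the first three propositions (ii) implies (i), and in the last one (iii) implies (i). The final assertion follows from $\Phi(p)\le ne^{-p\delta(G)}$.
\end{proof}

\section{Hamiltonicity game on Dirac graphs}\label{sec:game}

We now prove Theorem~\ref{thm:game}, starting with Maker's side. It suffices to show that she wins when $b\le(1-20\eps)/p_0$, where $\eps=1/\ell$ for an integer $\ell\ge100$, and Breaker moves first in each round. Note that $b=o(n)$. Set $\gamma=\eps/100$, $\rho=\eps$ and $D=6$. Extra edges never hurt Maker, so we allow her to pass, or to claim an edge she already owns.

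\begin{lem}\label{lem:gamefinish}
If Maker owns all edges of a frame after at most $7n$ rounds, then she can complete a Hamilton cycle in at most $4n$ further rounds.
\end{lem}

\begin{proof}
Suppose that she owns an extension $Q$ with $|Q|<n$ and that at most $11n$ rounds have been played. We show that in $L\le4$ moves she can claim all links of a chain from Lemma~\ref{lem:boost}. Call a chain \emph{alive} if Breaker owns none of its links. He has $o(n^2)$ edges, so by Lemma~\ref{lem:boost}(b) there are $\Omega(n^{L+1})$ alive chains. Maker chooses $(w_0,u_1)$ that begins $\Omega(n^{L-1})$ of them, and claims this link.

Suppose that after $j<L$ moves she owns the links of an initial segment $(w_0,\dots,u_j)$ shared by $\Omega(n^{L-j})$ alive chains. By Lemma~\ref{lem:boost}(b), Breaker's reply kills only $O(bn^{L-j-1})=o(n^{L-j})$ of them. There are at most $\Delta n$ possibilities for $(w_j,u_{j+1})$, so one of them continues $\Omega(n^{L-j-1})$ of the surviving chains. Maker claims that link. After $L$ moves she owns a larger extension, and $n$ repetitions suffice.
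\end{proof}

To build a frame, Maker attends to the most endangered vertex, as in Gebauer and Szab\'o \cite{GS}, and chooses a random edge there, as in Krivelevich \cite{Kriv}. The game is finite and has perfect information. It is therefore enough that her random strategy beats each fixed strategy of Breaker with positive probability.

Let $W=\emptyset$ in the first case, and $W=\{v:d^*(v)<(\frac12-\eps)n\}$ otherwise. Each vertex of $W$ lies in at least $\eps n/2$ pairs of $K\setminus G$, so
\begin{equation}\label{eq:W}
|W|\le4M/(\eps n).
\end{equation}
Maker builds three graphs $H$, $F_0$ and $R$. A vertex is \emph{fresh} if it meets no edge of these graphs. The reserve $R$, specified below in each case, is a matching of at most $64\alpha n$ stray edges. Each of its edges joins two vertices that are fresh when it is added. The other two graphs grow when Maker \emph{serves} a vertex $v$, as follows.
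\begin{itemize}
\item If $v\notin W$, she picks $u$ uniformly at random among the vertices outside $W\cup V(F_0\cup R)$ for which $vu$ is a main edge not owned by Breaker. She claims $vu$ and adds it to $H$.
\item If $v\in W$, she claims an edge from $v$ to a fresh vertex outside $W$, a main edge if possible, and adds it to $F_0$.
\end{itemize}
A vertex outside $W$ is \emph{active} until it has been served six times. A vertex of $W$ is active until it has been served twice.

Divide the rounds into blocks of $\ell$. All of Maker's moves in the first block, and her first move in each later block, are \emph{spare}. Her other moves are \emph{regular}. She uses spare moves first to build $R$, then to serve the active vertices of $W\cap V(R)$, and then to serve the other active vertices of $W$. We call the period until this is done the \emph{preparation}; after it she passes on spare moves. The preparation lasts at most $\ell(|R|+2|W|+2)$ rounds. By \eqref{eq:W}, Lemma~\ref{lem:facts}(a) and the choice of $\alpha$,
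\begin{equation}\label{eq:fresh}
\text{up to the end of the preparation, at most $\gamma n/4$ vertices are in $W$ or not fresh.}
\end{equation}
In particular, $|W\cup V(F_0\cup R)|\le\gamma n/4$ at all times.

On each regular move Maker serves an active vertex of largest weight, where weights are defined below. She stops when the preparation is over and no vertex is active. At most $6n$ services are needed, so this takes at most $7n$ rounds.

Call a vertex \emph{hot} once Breaker owns at least $\eps n$ edges at it. An edge $uv$ of Breaker is \emph{charged to $v$} if $v$ was hot and $u$ was not just before he claimed it. Thus each edge is charged to at most one vertex. Split Breaker's edges from each block into $\ell-1$ portions of size at most $b'=\lceil\ell b/(\ell-1)\rceil$, and \emph{register} one portion just before each regular move of the next block. Let $q(v)$ be the number of registered edges charged to $v$, and $\sigma(v)$ the number of times $v$ has been served. Put $a(v)=d(v)$ in the first case and $a(v)=(\log n)/p_0$ otherwise; note that $a(v)\ge n/2$. The \emph{weight} of $v$ is
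\[ \phi(v)=\eps^{\sigma(v)}e^{\lambda q(v)-p_0a(v)},\qquad\text{where }\lambda=\frac{p_0}{1-16\eps}. \]
The charging rule turns the defense of the vertices into a box game, which we analyze by the usual exponential potential.

\begin{lem}\label{lem:box}
As long as Maker has been able to follow this strategy, Breaker owns at most $a(v)-6\eps n$ edges at each active vertex $v$ whenever it is her turn. Consequently, each service has at least $\eps n$ possible choices.
\end{lem}

\begin{proof}
The total weight of the active vertices is initially $1$, and spare moves do not increase it. We have
\[ \lambda b'\le\frac{1-20\eps}{(1-16\eps)(1-\eps)}+o(1)\le1-\eps. \]
Suppose that a registration raises each $q(v)$ by $x_v$, so that $\sum x_v\le b'$. Let $\phi$ denote the weights after it, and $\phi_{\max}$ their maximum over active vertices. The total has increased by
\[ \sum_{v\text{ active}}\phi(v)(1-e^{-\lambda x_v})\le\lambda b'\phi_{\max}\le(1-\eps)\phi_{\max}. \]
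The regular move that follows lowers it by at least $(1-\eps)\phi_{\max}$. So the total is at most $1$ after each of Maker's moves. At such a moment every active vertex satisfies $\lambda q(v)\le p_0a(v)+5\log\ell$, and hence
\[ q(v)\le(1-16\eps)a(v)+o(n)\le a(v)-8\eps n+o(n). \]
At her next turn, Breaker's edges at $v$ that are not counted here are of three kinds. At most $2\ell b=o(n)$ were not yet registered. At most $\eps n+1$ were claimed before $v$ was hot. The rest lead to hot vertices, of which there are at most $14nb/(\eps n)=o(n)$. This proves the first assertion.

In the first case $v$ therefore has $6\eps n$ main edges not owned by Breaker. In the other cases $a(v)\le(\frac12+\eps)n$ by Lemma~\ref{lem:facts}(a). So $v$ has at least $5\eps n$ edges not owned by Breaker, and at least $4\eps n$ such main edges if $v\notin W$. By \eqref{eq:fresh}, the rules for serving exclude at most $\gamma n/4$ of them.
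\end{proof}

We check below that $R$ can always be built. Given this, Lemma~\ref{lem:picks} shows that a.a.s.\ every $X\subseteq V\setminus W$ with $|X|\le\xi n$ picks at least $4|X|$ distinct vertices. A picked vertex lies outside $W\cup V(F_0\cup R)$ when it is picked. It is not fresh afterwards, so it stays outside this set. By Lemma~\ref{lem:gamefinish}, it only remains to find an admissible forest $F\subseteq F_0\cup R$ in which all vertices of $W$ are interior.

The final graph $F_0$ consists of disjoint paths of length two, centered at the vertices of $W$, whose ends lie outside $V(R)$. Call $v\in W$ \emph{spoiled} if it was served with a stray edge. By \eqref{eq:fresh} and $d^*(v)\ge\gamma n/2$, Breaker owned at least $\gamma n/4$ edges at $v$ when this happened.

For $R'\subseteq R$ that avoids the spoiled vertices, form $F(R')$ from $F_0\cup R'$ by deleting one edge of $F_0$ at each vertex of $W\cap V(R')$. This is a linear forest in which all vertices of $W$ are interior. Its stray edges are exactly those of $F_0\cup R'$, and each edge of $R'$ is the only stray edge of its path.

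\subsection{First case}

Here we take $R=\emptyset$. As $W$ is empty too, the empty forest is admissible and has the required property.

\subsection{Second case}

In her first three moves Maker claims a stray edge $uv$, a stray edge avoiding $u$, and a stray edge avoiding $v$. This is possible by Lemma~\ref{lem:facts}(b). Two of these edges are disjoint, and they form $R$. The vertices of $W\cap V(R)$ become inactive within $O(1)$ rounds, so they are not spoiled.

A path has its ends in different parts exactly when it has an odd number of stray edges. Let $R'$ consist of one or both edges of $R$, so that $F(R')$ has an even number of stray edges. The number of its paths between $A$ and $B$ is then even, and it is at least $|R'|>0$. Thus $F(R')$ is admissible.

\subsection{Third case}

If $s=O(1)$, let $R$ be a matching of size $k$ inside $A$. If $s\to\infty$, let $R$ be a standard reserve. Maker builds $R$ greedily, and we check that she cannot get stuck.

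If one edge inside $A$ is required, she takes it on her first move, since $e(A)\ge n/8>b$. Suppose that $k\ge2$ and she needs $k$ or $2k$ edges inside $A$. This takes at most $2k\ell$ rounds, during which at most $4k\ell$ vertices cease to be fresh. By Lemma~\ref{lem:facts}(c) these meet at most $4k\ell\gamma n=kn/25$ edges of $G[A]$. Breaker owns $o(kn)$ edges and $e(A)\ge kn/8$, so an edge is always available. Finally, suppose that $s\to\infty$ and $k<\alpha s$. She needs at most $5\alpha s\ell$ rounds, in which at most $10\alpha s\ell n+o(sn)<sn/2\le m$ edges become unavailable in either part.

By \eqref{eq:W} and Lemma~\ref{lem:facts}(c), $|W|=O(s)$. So the preparation lasts $O(s+1)$ rounds, and the number of spoiled vertices is $O((s+1)b/n)=o(s+1)$. If $s=O(1)$, there are none, and $\bal(F(R))=k$. If $s\to\infty$, then $\bal(F_0)=o(s)$ and only $o(s)$ edges of $R$ meet spoiled vertices. Now \eqref{eq:reserve} gives $R'$ with $\bal(F(R'))=k$. This completes the proof of Maker's side.

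\subsection{Breaker's strategy}

We adapt the argument of Chv\'atal and Erd\H{o}s \cite{CE}. Let $b\ge(1+\eps)/p_0$, let Maker move first, and let $d_1\le\dots\le d_n$ be the degrees of $G$. Since $\sum_ie^{-p_0d_i}=1>\sum_i1/(2i\log n)$, some $i$ satisfies $p_0d_i\le\log(2i\log n)$. As $p_0d_i\ge\frac12\log n$, we have $i\ge\sqrt n/(2\log n)$. With $h=\lfloor i/\log^2n\rfloor$ it follows that
\[ d_i\le(1+o(1))\frac{\log h}{p_0}<(b-1)\log h. \]

Breaker first builds a set $U$ of $h$ vertices of degree at most $d_i$, untouched by Maker, such that he owns all edges of $G[U]$. On each move he adds two untouched vertices, at a cost of at most $2h+1\le b$ edges. Maker's reply touches at most one vertex of $U$, which he drops. He succeeds within $h$ rounds, and there are enough vertices because $4h+2<i$.

The free edges at the vertices of $U$ now form $h$ disjoint boxes, each of size at most $d_i$. Breaker always takes his next edge from a surviving box from which he has so far taken the fewest. After each move of Maker he discards one box, namely the one she played in, if any. Suppose that no surviving box ever becomes empty. When $j$ boxes survive, his move raises the average number of edges he has taken from them by $b/j$. These numbers differ by at most one, so for $j\ge2$ the discard lowers the average by at most $1/(j-1)$. He thus takes at least $(b-1)\sum_{j\le h}1/j>d_i$ edges from the last box, which is impossible. So he claims all the edges at some vertex, and wins. This proves Theorem~\ref{thm:game}.\qed

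\section{Concluding Remarks}\label{sec:remarks}

The condition $\delta(G)\ge n/2+\omega(1)$ in Theorem~\ref{thm:hitting} cannot be weakened to a constant surplus. We claim no novelty for the following simple example. Tightness is also discussed in \cite{AK}, and Wang \cite{Wang} observes a failure at the exact degree bound in the bipartite setting.

Fix an integer $t\ge0$, let $n$ be even, and join an independent set $X$ of size $n/2-t$ completely to a clique $Y$ of size $n/2+t$. The minimum degree is $n/2+t$. A $2$-factor has $2|Y|-4t$ edges between $X$ and $Y$, so in a subgraph with a $2$-factor at most $4t$ vertices of $Y$ have fewer than two neighbors in $X$. Let $p=2(\log n+\log\log n)/n$. For fixed $j$, any $j$ given vertices all have fewer than two neighbors in the other part of $G_p$ with probability $(1+o(1))n^{-j}$. By the method of moments, the numbers of such vertices in $X$ and in $Y$ converge to independent Poisson variables of mean $\frac12$. With probability bounded away from zero, the first is $0$ and the second exceeds $4t$. Since a.a.s.\ $\delta(G_p[Y])\ge2$, we get $\tau_2<\tF$ with probability bounded away from zero.

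We have considered a single Hamilton cycle. In view of \cite{AK}, it is natural to ask whether, for every Dirac graph and every fixed $r$, the process a.a.s.\ contains $r$ edge-disjoint Hamilton cycles as soon as it contains a $2r$-factor. It would also be interesting to know whether the second-order term of the critical bias is determined by the degree sequence.

\end{document}
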